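\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\Dp}{D^{1,p}(\Omega)}
\newcommand{\HB}{HB^{1-\theta/p}_{p,p}(\partial\Omega)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title[Dirichlet problem on unbounded uniform domains and boundary strips]{Solving the Dirichlet problem on unbounded uniform domains by using boundary strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

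\begin{abstract}
Consider a uniform domain with unbounded boundary in a complete metric space with a doubling measure and a $p$-Poincar\'e inequality, $1<p<\infty$, and suppose that the boundary carries a measure of codimension $\theta<p$. Korte, Rogovin, Shanmugalingam and Takala used sphericalization to show that every homogeneous Besov function on the boundary is the trace of exactly one $p$-harmonic function of finite energy. We give a short proof of this theorem in the original metric. It rests on the fact that a function of finite energy has zero trace precisely when its $L^p$ norm on the boundary strip of width $r$ is $O(r)$, uniformly over all $r>0$. The proof uses no capacity estimate, trace theorem or Whitney decomposition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

On a bounded domain, a $p$-harmonic function with given boundary values is found by minimizing the $p$-energy. Two difficulties appear when the domain is unbounded. The competitors need not be $p$-integrable, so a minimizing sequence has to be controlled in some other way. Also, $p$-harmonicity is tested only against compactly supported perturbations, so two solutions with the same boundary values might differ in their behavior at infinity. Korte, Rogovin, Shanmugalingam and Takala~\cite{KRST} dealt with both difficulties by deforming the domain into a bounded one. The purpose of this note is to show that one elementary inequality does the same work.

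The Euclidean model of the problem is to find $u$ with $\nabla u\in L^p(\Om)$ such that
\[
\Delta_pu=0\ \text{ in }\Om,\qquad Tu=f\ \text{ on }\bd,
\]
where $T$ denotes the trace. We refer to~\cite{BB,HKST} for the corresponding theory in metric spaces.

\medskip
{\bf Structural assumptions.} We fix $1<p<\infty$ and work under the following hypotheses.
\begin{enumerate}
\item The metric space $(X,d)$ is complete, the measure $\mu$ on $X$ is doubling, and $(X,d,\mu)$ supports a $p$-Poincar\'e inequality.
\item The set $\Om\subset X$ is a uniform domain with unbounded boundary. There are a Radon measure $\nu$ on $\bd$ and a number $0<\theta<p$ such that
\begin{equation}\label{eq:codim}
\nu(B(\xi,r))\simeq r^{-\theta}\mu(B(\xi,r)\cap\Om)\qquad\text{for all }\xi\in\bd\text{ and }r>0.
\end{equation}
\end{enumerate}
These are the hypotheses of~\cite{KRST}, without the uniform perfectness of $\bd$, which we do not use. It makes no difference whether one writes $B(\xi,r)\cap\Om$ or $B(\xi,r)$ in~\eqref{eq:codim}, since by uniformity the former contains a ball of radius comparable to $r$.

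The result to be proved is~\cite[Theorem~1.1]{KRST}. Its terms are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Under the structural assumptions, for every $f\in\HB$ there is exactly one $p$-harmonic function $u_f\in\Dp$ such that $Tu_f=f$ $\nu$-a.e.~on $\bd$.
\end{theorem}

Let $\delta(x):=\dist(x,\bd)$ and $\Om_r:=\{x\in\Om:\delta(x)<r\}$. For a measurable function $w$ on $\Om$ put
\begin{equation}\label{eq:bracket}
[w]:=\sup_{r>0}\frac1r\left(\int_{\Om_r}|w|^p\,d\mu\right)^{1/p}.
\end{equation}
In Section~\ref{sec:zero} we show that $w\in\Dp$ has zero trace if and only if $[w]<\infty$, and that $[w]\lesssim\|g_w\|_{L^p}$ in that case. This inequality bounds minimizing sequences, and the condition $[w]<\infty$ passes to their limits by Fatou's lemma. The same condition allows a single logarithmic cutoff to remove neighborhoods of $\bd$ and of infinity, at a cost in energy that tends to zero. Every solution is therefore a global minimizer, which leads to uniqueness. Section~\ref{sec:ext} gives an explicit function with trace $f$, and Section~\ref{sec:proof} completes the proof. The few general facts that we quote are stated in Section~\ref{sec:prelim}.

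The proof in~\cite{KRST} needs to know that sphericalization preserves uniformity, doubling, the Poincar\'e inequality, codimensionality and, up to constants, the Besov energy. It also draws on the trace and extension theorems of~\cite{Maly,GS}, a Loewner-type capacity estimate, quasi-everywhere existence of Lebesgue points, Maz'ya's inequality and the reflexivity of $N^{1,p}$. None of these is needed here. The volume criteria for $p$-parabolicity and $p$-hyperbolicity in~\cite{KRST} are a separate result, which we neither use nor reprove.

Several earlier works treat related problems. Hansevi~\cite{Han} used the direct method to obtain unique global minimizers in unbounded sets. Uniform domains with bounded boundary were studied in~\cite{GKS}. The Cheeger $p$-Laplacian on domains with unbounded boundary was treated in~\cite{CGKS}, by way of auxiliary domains with bounded boundary and their conformal deformations. Closest in outline to our argument is the linear Euclidean theory of David, Feneuil and Mayboroda~\cite{DFM1,DFM2}, which proceeds through traces, extensions, density of test functions and the Lax--Milgram theorem. See also~\cite[Proposition~3.25]{BMP} for a Euclidean density theorem.

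The individual devices used below have precedents. The bound on $[w]$ is a weak form of Hardy's inequality, whose full form under codimension conditions is studied in~\cite{Leh}. Kinnunen and Martio~\cite[Theorem~3.13]{KM} showed that a weak Hardy condition already forces zero boundary values. Logarithmic cutoffs are classical, and a discrete one appears in the parabolicity argument of~\cite[Section~9]{KRST}. Normalized integral kernels were used in place of Whitney decompositions by Gudayol~\cite{Gud}. The truncation argument that ends the uniqueness proof is Cheeger's~\cite{Chee}, and it is used in~\cite{KRST} as well. What we add is the observation that the quantity~\eqref{eq:bracket} suffices for all the remaining steps.

\section{Definitions and background results}\label{sec:prelim}

From now on balls are taken in $\overline\Om$, and $\mu$ and $\nu$ are regarded as measures on $\overline\Om$ concentrated on $\Om$ and $\bd$ respectively. Closed bounded subsets of $\overline\Om$ are compact, since $X$ is complete and doubling. We write $\|\cdot\|_p$ for the norm of $L^p(\Om,\mu)$. The constants implicit in $\lesssim$ and $\simeq$ depend only on the data in the structural assumptions.

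A Borel function $g\ge0$ is a \emph{$p$-weak upper gradient} of a function $u$ on $\Om$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for $p$-almost every nonconstant compact rectifiable curve $\gamma$ in $\Om$, where $x,y$ are the end points of $\gamma$. The space $\Dp$ consists of the measurable functions having such a $g$ in $L^p(\Om,\mu)$. We may take these functions to be real-valued. The smallest such $g$, in the a.e.~sense, is denoted $g_u$.

We use the following rules from~\cite[Chapters~1 and~2]{BB}. The space $\Dp$ is a vector lattice, and
\[
g_{au+bv}\le|a|g_u+|b|g_v\ \text{ a.e.},\qquad g_u=g_v\ \text{ a.e.~on }\{u=v\}.
\]
If $\eta$ is locally Lipschitz, then $\Lip\eta(x):=\limsup_{y\to x}|\eta(y)-\eta(x)|/d(x,y)$ is an upper gradient of $\eta$. If $\eta$ is also bounded, then a Borel representative of $|\eta|g_u+|u|\Lip\eta$ is a $p$-weak upper gradient of $\eta u$.

\begin{definition}
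For $\xi\in\bd$ and $r>0$ let $A_ru(\xi):=\fint_{B(\xi,r)}u\,d\mu$. The \emph{trace} of $u$ at $\xi$ is $Tu(\xi):=\lim_{r\to0^+}A_ru(\xi)$, whenever the limit exists. We write $Tu=f$ if the limit exists and equals $f(\xi)$ for $\nu$-a.e.~$\xi$.
\end{definition}

\begin{definition}
A measurable function $f:\bd\to\R$ belongs to $\HB$ if $\int_{\bd}J_f\,d\nu<\infty$, where
\[
J_f(\xi):=\int_{\bd\setminus\{\xi\}}\frac{|f(\zeta)-f(\xi)|^p}{d(\xi,\zeta)^{p-\theta}\,\nu(B(\xi,d(\xi,\zeta)))}\,d\nu(\zeta).
\]
\end{definition}

\begin{definition}\label{def:harm}
A function $u\in\Dp$ is \emph{$p$-harmonic} if it is continuous and
\begin{equation}\label{eq:min}
\|g_u\|_p\le\|g_{u+w}\|_p
\end{equation}
for every $w\in\Dp$ with compact support in $\Om$.
\end{definition}

We quote two results, both of which are also used in~\cite{KRST}.

\smallskip
\emph{Doubling and Poincar\'e inequality on $\Om$.} By~\cite[Theorem~4.4]{BS}, the space $(\Om,d,\mu)$ is doubling and supports a $p$-Poincar\'e inequality. This is our only use of uniformity. By~\cite[Theorem~5.1]{HK}, the inequality then holds with exponent $p$ on the left. Both properties extend to balls centered on $\bd$, because $B(x,r/2)\subset B(\xi,r)\subset B(x,2r)$ whenever $x\in\Om\cap B(\xi,r/2)$. Thus $\mu$ is doubling on $\overline\Om$, functions $u\in\Dp$ are $p$-integrable on balls, and for some $\lambda\ge1$,
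\begin{equation}\label{eq:PI}
\left(\fint_{B(\xi,r)}|u-A_ru(\xi)|^p\,d\mu\right)^{1/p}\lesssim r\,\bigl(A_{\lambda r}(g_u^p)(\xi)\bigr)^{1/p},\qquad \xi\in\bd,\ r>0.
\end{equation}

\emph{Interior continuity.} If $u\in\Dp$ satisfies~\eqref{eq:min} for all compactly supported $w\in\Dp$, then there is a continuous $\tilde u$ with $\tilde u=u$ and $g_{\tilde u-u}=0$ a.e. See~\cite{KS} together with~\cite{KZ}, or~\cite[Chapter~8]{BB}.

\smallskip
By~\eqref{eq:codim}, $\nu$ is doubling on $\bd$. Moreover, for $x\in\Om$ and $r>0$,
\begin{equation}\label{eq:offcenter}
\nu(B(x,r))\lesssim r^{-\theta}\mu(B(x,r)),\quad\text{and the two sides are comparable if }r\ge2\delta(x).
\end{equation}
Indeed, the left side vanishes if $r\le\delta(x)$. Otherwise let $\xi\in\bd$ be nearest to $x$. Then $B(x,r)\subset B(\xi,2r)$, and $B(\xi,r/2)\subset B(x,r)$ if $r\ge2\delta(x)$, so~\eqref{eq:codim} and doubling apply.

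The next lemma is a standard consequence of Fuglede's lemma; compare~\cite[Proposition~7.3.7]{HKST}.

\begin{lemma}\label{lem:closed}
Let $g_k$ be a $p$-weak upper gradient of $u_k\in\Dp$. Suppose that $g_k\to g$ in $L^p(\Om,\mu)$, with $g\ge0$ Borel, and that $u_k$ converges a.e.~to a finite limit. Then $g$ is a $p$-weak upper gradient of a function $u$ that equals this limit a.e.
\end{lemma}

\begin{proof}
By Fuglede's lemma we can pass to a subsequence such that $\int_\gamma g_k\,ds\to\int_\gamma g\,ds<\infty$ for $p$-almost every curve $\gamma$. Let $u:=\limsup_ku_k$ where this is finite, and $u:=0$ elsewhere. For $p$-almost every $\gamma$, we also have $|u_k(x)-u_k(y)|\le\int_\gamma g_k\,ds$ for all $k$ and all points $x,y$ of $\gamma$, and $u_k$ has a finite limit at some point of $\gamma$. Hence $\limsup_ku_k$ is finite everywhere on $\gamma$, and $|u(x)-u(y)|\le\int_\gamma g\,ds$.
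\end{proof}

\section{Zero boundary values and compactly supported perturbations}\label{sec:zero}

In this section we characterize the functions with zero trace and show that they are admissible perturbations in~\eqref{eq:min}. We begin by comparing boundary averages with integrals over strips.

\begin{lemma}\label{lem:strip}
For every measurable $h\ge0$ on $\Om$ and every $r>0$,
\[
\int_{\Om_{r/2}}h\,d\mu\lesssim r^\theta\int_{\bd}A_rh\,d\nu\lesssim\int_{\Om_r}h\,d\mu.
\]
\end{lemma}

\begin{proof}
If $d(x,\xi)<r$, then $\mu(B(\xi,r))\simeq\mu(B(x,r))$. Tonelli's theorem therefore gives
\[
\int_{\bd}A_rh\,d\nu\simeq\int_\Om h(x)\,\frac{\nu(B(x,r))}{\mu(B(x,r))}\,d\mu(x).
\]
The quotient vanishes outside $\Om_r$. By~\eqref{eq:offcenter}, it is $\lesssim r^{-\theta}$ everywhere and $\simeq r^{-\theta}$ on $\Om_{r/2}$.
\end{proof}

\begin{proposition}\label{prop:zero}
Let $w\in\Dp$. Then $Tw=0$ if and only if $[w]<\infty$, and in that case
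\begin{equation}\label{eq:key}
[w]\lesssim\|g_w\|_p.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $[w]<\infty$. By Lemma~\ref{lem:strip},
\[
\int_{\bd}\sum_{j\ge0}A_{2^{-j}}(|w|^p)\,d\nu\lesssim[w]^p\sum_{j\ge0}2^{-j(p-\theta)}<\infty.
\]
Thus $A_{2^{-j}}(|w|^p)\to0$ $\nu$-a.e. Since $|A_rw|^p\lesssim A_{2^{-j}}(|w|^p)$ for $2^{-j-1}<r\le2^{-j}$, we get $Tw=0$.

Now suppose that $Tw=0$. Fix $r>0$ and put $r_j:=2^{-j}r$. At $\nu$-a.e.~point of $\bd$ we have $A_rw=\sum_{j\ge0}(A_{r_j}w-A_{r_{j+1}}w)$. At such points, doubling and~\eqref{eq:PI} give
\[
\bigl(A_r(|w|^p)\bigr)^{1/p}\lesssim\sum_{j\ge0}r_j\,\bigl(A_{\lambda r_j}(g_w^p)\bigr)^{1/p}.
\]
Take norms in $L^p(\bd,\nu)$ and apply Lemma~\ref{lem:strip} on each side. Since $\theta<p$,
\[
r^{-\theta/p}\left(\int_{\Om_{r/2}}|w|^p\,d\mu\right)^{1/p}\lesssim\sum_{j\ge0}r_j^{1-\theta/p}\,\|g_w\|_p\lesssim r^{1-\theta/p}\,\|g_w\|_p.
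\]
As $r>0$ was arbitrary, this is~\eqref{eq:key}.
\end{proof}

\begin{proposition}\label{prop:cutoff}
If $u\in\Dp$ is $p$-harmonic, then~\eqref{eq:min} holds for every $w\in\Dp$ with $Tw=0$.
\end{proposition}

\begin{proof}
Fix $b\in\bd$. For $x\in\Om$ and positive integers $N$ put
\[
t(x):=\max\{\log d(x,b),\,-\log\delta(x)\},\qquad\eta_N:=(1-t/N)_+.
\]
Since $\delta\le d(\cdot,b)$, we have $t\ge0$, and $t$ is locally Lipschitz with $\Lip t\le1/\delta$. Thus $0\le\eta_N\le1$ and $\eta_N\to1$ pointwise. The function $\eta_N$ is supported in
\[
K_N:=\{t\le N\}=\{x\in\overline\Om: e^{-N}\le\delta(x),\ d(x,b)\le e^N\},
\]
which is a compact subset of $\Om$.

The set $K_N$ is covered by the $2N+1$ layers $\{e^k\le\delta<e^{k+1}\}$ with $k=-N,\dots,N$. By~\eqref{eq:bracket}, the integral of $|w|^p/\delta^p$ over each layer is at most $e^p[w]^p$. Hence
\[
\int_\Om|w|^p(\Lip\eta_N)^p\,d\mu\le\frac1{N^p}\int_{K_N}\frac{|w|^p}{\delta^p}\,d\mu\le\frac{2N+1}{N^p}\,e^p[w]^p.
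\]
The right side tends to $0$, because $p>1$ and $[w]<\infty$ by Proposition~\ref{prop:zero}. By the product rule and dominated convergence, $(1-\eta_N)w\in\Dp$ and
\[
\|g_{(1-\eta_N)w}\|_p\le\|(1-\eta_N)g_w\|_p+\|w\Lip\eta_N\|_p\to0.
\]
Finally, $\eta_Nw\in\Dp$ has compact support in $\Om$, and so
\[
\|g_u\|_p\le\|g_{u+\eta_Nw}\|_p\le\|g_{u+w}\|_p+\|g_{(1-\eta_N)w}\|_p\to\|g_{u+w}\|_p.\qedhere
\]
\end{proof}

Conversely, a function with compact support in $\Om$ has zero trace. So Definition~\ref{def:harm} is unchanged if we test against all $w$ with $Tw=0$. Both formulations appear in~\cite{KRST}, and Theorem~\ref{thm:main} holds with either.

\section{Extension of Besov functions}\label{sec:ext}

To start the minimization we need one function of finite energy with trace $f$. Its existence is known~\cite{Maly,GS}. We give a direct construction so that the proof does not depend on those papers.

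\begin{proposition}\label{prop:ext}
For every $f\in\HB$ there is $F\in\Dp$ with $TF=f$ and $\|g_F\|_p^p\lesssim\int_{\bd}J_f\,d\nu$.
\end{proposition}

\begin{proof}
For $\nu$-a.e.~$\xi$ we have $J_f(\xi)<\infty$, and the definition of $J_f$ gives
\begin{equation}\label{eq:leb}
\fint_{B(\xi,r)}|f-f(\xi)|^p\,d\nu\le r^{p-\theta}J_f(\xi)\qquad\text{for all }r>0.
\end{equation}
In particular, $f$ is integrable on bounded sets. For $x\in\Om$ and $\zeta\in\bd$ define
\[
\phi(x,\zeta):=(3\delta(x)-d(x,\zeta))_+,\quad
\Phi(x):=\int_{\bd}\phi(x,\cdot)\,d\nu,\quad
F(x):=\frac1{\Phi(x)}\int_{\bd}\phi(x,\cdot)f\,d\nu,
\]
and let $\Delta_x:=B(x,4\delta(x))\cap\bd$. We have $\phi(x,\cdot)\le3\delta(x)$, and $\phi(x,\cdot)\ge\delta(x)$ on $B(x,2\delta(x))$. So~\eqref{eq:offcenter} gives $\Phi(x)\simeq\delta(x)\nu(\Delta_x)>0$, and therefore
\begin{equation}\label{eq:avg}
|F(x)-c|\lesssim\fint_{\Delta_x}|f-c|\,d\nu\qquad\text{for every }c\in\R.
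\end{equation}

For $\xi\in\bd$ and $s>0$ let $W(\xi,s):=\{x\in\Om:\xi\in\Delta_x,\ s\le\delta(x)<2s\}$. This set lies in $B(\xi,8s)$. Hence~\eqref{eq:codim}, \eqref{eq:offcenter} and doubling give
\begin{equation}\label{eq:W}
\nu(\Delta_x)\simeq\nu(B(\xi,s))\ \text{ for }x\in W(\xi,s),\qquad
\int_{W(\xi,s)}\frac{d\mu(x)}{\nu(\Delta_x)}\lesssim s^\theta.
\end{equation}

We first estimate the energy. The kernel $\phi$ is $4$-Lipschitz in its first variable, and $\phi(y,\cdot)$ vanishes outside $\Delta_x$ when $d(x,y)<\delta(x)/4$. Thus $\Phi$ and $F$ are locally Lipschitz. For such $y$, the identity $\int\phi(x,\cdot)(f-F(x))\,d\nu=0$ yields
\[
\Phi(y)\,\bigl(F(y)-F(x)\bigr)=\int_{\Delta_x}\bigl(\phi(y,\cdot)-\phi(x,\cdot)\bigr)\bigl(f-F(x)\bigr)\,d\nu.
\]
Letting $y\to x$, and then using~\eqref{eq:avg} with $c=f(\xi)$, we obtain
\[
\Lip F(x)\le\frac4{\Phi(x)}\int_{\Delta_x}|f(\xi)-F(x)|\,d\nu(\xi)
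\lesssim\frac1{\delta(x)}\fint_{\Delta_x}\fint_{\Delta_x}|f(\zeta)-f(\xi)|\,d\nu(\zeta)\,d\nu(\xi).
\]
By Jensen's inequality and Tonelli's theorem,
\[
\|\Lip F\|_p^p\lesssim\int_{\bd}\int_{\bd}|f(\zeta)-f(\xi)|^p
\int_{\{x:\,\xi,\zeta\in\Delta_x\}}\frac{d\mu(x)}{\delta(x)^p\,\nu(\Delta_x)^2}\,d\nu(\zeta)\,d\nu(\xi).
\]
If $\xi\ne\zeta$ both lie in $\Delta_x$, then $d(\xi,\zeta)<8\delta(x)$. So $x\in W(\xi,s_j)$ for some $j\ge0$, where $s_j:=2^{j-3}d(\xi,\zeta)$. By~\eqref{eq:W} and $\theta<p$, the innermost integral is at most a constant times
\[
\sum_{j\ge0}\frac{s_j^{\theta-p}}{\nu(B(\xi,s_j))}\lesssim\frac1{d(\xi,\zeta)^{p-\theta}\,\nu(B(\xi,d(\xi,\zeta)))}.
\]
This proves that $F\in\Dp$, with the stated bound.

It remains to find the trace. Let $J_f(\xi)<\infty$ and $r>0$. If $x\in B(\xi,r)\cap\Om$ and $\zeta\in\Delta_x$, then $\zeta\in B(\xi,5r)$ and $x\in W(\zeta,2^{-j}r)$ for some $j\ge1$. By~\eqref{eq:avg}, Tonelli's theorem, \eqref{eq:W} and $\theta>0$,
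\begin{align*}
\int_{B(\xi,r)}|F-f(\xi)|\,d\mu
&\lesssim\int_{B(\xi,5r)}|f(\zeta)-f(\xi)|\sum_{j\ge1}\int_{W(\zeta,2^{-j}r)}\frac{d\mu(x)}{\nu(\Delta_x)}\,d\nu(\zeta)\\
&\lesssim r^\theta\int_{B(\xi,5r)}|f-f(\xi)|\,d\nu.
\end{align*}
Divide by $\mu(B(\xi,r))\simeq r^\theta\nu(B(\xi,5r))$ and use~\eqref{eq:leb}. This gives $|A_rF(\xi)-f(\xi)|\lesssim r^{1-\theta/p}J_f(\xi)^{1/p}$, which tends to $0$ with $r$.
\end{proof}

\section{Existence and uniqueness of solutions: proof of Theorem~\ref{thm:main}}\label{sec:proof}

We can now run the direct method on $\Om$ itself.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be as in Proposition~\ref{prop:ext}, and put
\[
\mathcal A:=\{u\in\Dp:Tu=f\},\qquad m:=\inf_{u\in\mathcal A}\|g_u\|_p\le\|g_F\|_p.
\]
By Proposition~\ref{prop:zero}, a function $u\in\Dp$ lies in $\mathcal A$ if and only if $[u-F]<\infty$.

\emph{Existence.} Choose $u_k\in\mathcal A$ with $\|g_{u_k}\|_p\to m$, and let $w_k:=u_k-F$. By~\eqref{eq:key}, $M:=\sup_k[w_k]$ is finite. With $d\sigma:=(1+\delta)^{-p-1}d\mu$, we have
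\[
\int_\Om|w_k|^p\,d\sigma\lesssim\sum_{j\ge0}2^{-j(p+1)}\int_{\Om_{2^j}}|w_k|^p\,d\mu\le2M^p.
\]
So a subsequence of $(w_k,g_{u_k})$ converges weakly in $L^p(\sigma)\times L^p(\mu)$ to a pair $(w,g)$ with $g\ge0$ and $\|g\|_p\le m$. By Mazur's lemma, a sequence of convex combinations $(\tilde w_k,\tilde g_k)$ of these pairs converges to $(w,g)$ in norm. We may assume that $\tilde w_k\to w$ a.e.

Each $\tilde g_k$ is a $p$-weak upper gradient of $F+\tilde w_k$. By Lemma~\ref{lem:closed}, $F+w$ has a representative $u\in\Dp$ with $\|g_u\|_p\le m$. Also $[\tilde w_k]\le M$ by Minkowski's inequality, so $[w]\le M$ by Fatou's lemma. Thus $u\in\mathcal A$ and $\|g_u\|_p=m$. Compactly supported perturbations of $u$ stay in $\mathcal A$, so $u$ satisfies~\eqref{eq:min} for all of them. Its continuous representative is the required function $u_f$.

\emph{Uniqueness.} Let $u,v\in\mathcal A$ be $p$-harmonic. By Proposition~\ref{prop:cutoff}, $\|g_u\|_p=\|g_v\|_p=m$. Since $(u+v)/2\in\mathcal A$, we have $\|(g_u+g_v)/2\|_p\ge m$. The strict convexity of $L^p$ then gives $g_u=g_v$ a.e.

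For a rational number $c$ let
\[
z:=\max\{u,\min\{v,c\}\}\in\Dp,\qquad E_c:=\{u<c<v\}.
\]
Since $|z-u|\le|v-u|$, we have $[z-u]\le[v-u]<\infty$, and so $z\in\mathcal A$. On $E_c$ we have $z=c$, and at every other point $z$ equals $u$ or $v$. Hence $g_z=0$ a.e.~on $E_c$ and $g_z=g_u$ a.e.~elsewhere, so that
\[
m^p\le\|g_z\|_p^p=m^p-\int_{E_c}g_u^p\,d\mu.
\]
Thus $g_u=g_v=0$ a.e.~on $\bigcup_cE_c=\{u<v\}$, and by symmetry also on $\{v<u\}$. On $\{u=v\}$ we have $g_{u-v}=0$ a.e. Therefore $g_{u-v}=0$ a.e.~in $\Om$, and~\eqref{eq:key} gives $[u-v]=0$. So $u=v$ a.e., and by continuity $u=v$ everywhere.
\end{proof}

\section{Examples}\label{sec:examples}

The following two examples show where the unboundedness of $\bd$ enters.

\begin{example}
Let $\Om=\{x\in\R^n:x_n>0\}$, $n\ge2$, with Lebesgue measure on $\Om$ and on $\bd$, so that $\theta=1$. Here~\eqref{eq:key} reduces to
\[
\int_{\{0<x_n<r\}}|w|^p\,dx\le r^p\int_\Om|\nabla w|^p\,dx,
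\]
which follows by integrating along vertical lines. The closed half-space is $p$-hyperbolic for $p<n$ and $p$-parabolic for $p\ge n$. The proof above does not distinguish between these cases.
\end{example}

\begin{example}
Let $\Om=\{x\in\R^n:|x|>1\}$ and $1<p<n$. The function $w(x)=1-|x|^{(p-n)/(p-1)}$ is $p$-harmonic, with finite energy and zero trace, so uniqueness fails. For surface measure, \eqref{eq:codim} holds with $\theta=1$ only for bounded $r$. Correspondingly, $\|w\|_{L^p(\Om_r)}\simeq r^{n/p}$ for large $r$, and $[w]=\infty$. Thus it is the validity of~\eqref{eq:codim} at all large scales that rules out a separate boundary value at infinity in Theorem~\ref{thm:main}.
\end{example}

\end{document}
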